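# Random Periodic Solutions for Arbitrary Bounded Drift: SDEs with Nonlinear Multiplicative Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a time-periodic semilinear stochastic differential equation with a hyperbolic linear part and smooth bounded nonlinearities has a random periodic solution whenever its noise vector fields generate a dense Lie algebra. This condition is generic for two or more Brownian motions, and it does not involve the drift. For such noise, this solves the forward-backward infinite horizon stochastic integral equation left open by Feng, Wu and Zhao. If the linear part is a saddle, there are infinitely many random periodic solutions for each multiple of the period, all of them anticipating. The main step is a version of Katok's theorem with no hypothesis on the Lyapunov exponents: every ergodic invariant measure of positive entropy is a limit of random periodic solutions.

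## 1 Introduction

A periodically forced system which is also shaken by noise does not repeat its trajectories. Its response may still be periodic, in the sense that waiting one period has the same effect as shifting the noise by one period. This notion is due to Zhao and Zheng [26] for cocycles and to Feng, Zhao and Zhou [10] for semiflows. We study it for

$$du=\big(Au+F(t,u)\big)dt+\sum_{k=1}^M B_k(t,u)\circ dW^k_t,\qquad u\in\mathbb R^d. \tag{1.1}$$

Here $W$ is a two-sided Brownian motion on the canonical space $(\Omega,\mathcal F,\mathbb P)$ with Wiener shift $\theta_t$. The matrix $A$ has no eigenvalue on the imaginary axis, and $P^+,P^-$ are its unstable and stable spectral projections. The coefficients $F,B_k$ belong to the Fréchet space $\mathcal B$ of smooth maps $\mathbb R\times\mathbb R^d\to\mathbb R^d$ which are $\tau$-periodic in $t$ and bounded together with each derivative. We write $u(t,s,\omega)$ for the flow.

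**Definition 1.1.** A *random periodic solution* of period $\tau$ is a measurable map $Y:\mathbb R\times\Omega\to\mathbb R^d$ such that almost surely
$$u(t,s,\omega)Y(s,\omega)=Y(t,\omega),\qquad Y(s+\tau,\omega)=Y(s,\theta_\tau\omega)\qquad(s\le t).$$

When nearby trajectories approach each other, such solutions are found as pull-back limits [7, 25]. Equations without contraction were studied for additive noise in [10], and for commuting linear noise by Feng, Wu and Zhao [8]. For general $B_k$, they reduced the problem to the infinite horizon stochastic integral equation (IHSIE)

$$Y(t)=\int_{-\infty}^t e^{A(t-s)}P^-dZ_s-\int_t^\infty e^{A(t-s)}P^+dZ_s,\qquad dZ_s=F(s,Y)\,ds+\sum_kB_k(s,Y)\circ dW^k_s, \tag{1.2}$$

and left its solvability open. We solve it under the following assumption on the noise alone. The origin of time in it is arbitrary.

**Condition (H).** The Lie algebra generated by $B_1(0,\cdot),\dots,B_M(0,\cdot)$ is dense in $C^\infty(\mathbb R^d,\mathbb R^d)$, for locally uniform convergence of all derivatives.

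Under (H), a random periodic solution exists for every hyperbolic $A$ and every $F\in\mathcal B$, in every dimension (Theorem 4.3). Condition (H) is generic if $M\ge2$ (Proposition 5.1), and it cannot be deleted (Example 5.3). It excludes purely additive or linear noise, so our setting complements that of [8, 10].

The difficulty is to select an orbit measurably and compatibly with the shift. Topology alone does not do this: Ochs and Oseledets [22] showed that fixed point theorems fail for random dynamical systems. The Wiener–Sobolev method of [8, 10] needs an invariant set of processes with uniformly bounded Malliavin derivatives. We see no way of finding one when $\nabla F$ is large, and we use no result of those papers.

Our model is instead Katok's theorem [17], which produces periodic orbits from a measure with no zero Lyapunov exponent. For a given drift we cannot exclude zero exponents. For deterministic maps they are a real obstruction, since there are minimal diffeomorphisms of positive entropy [13]. In the random setting, Huang, Lian and Lu [14] obtained random periodic orbits under uniform hyperbolicity, and horseshoes were constructed from non-zero exponents in [16, 19]. From positive entropy alone, Huang and Lu [15] obtained weak horseshoes, which do not provide invariant random points. We prove that under (H), **every ergodic invariant measure of positive entropy is a limit of random periodic solutions, whatever its exponents** (Theorem 4.2).

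The idea is to use entropy as a control. Over a long time interval, exponentially many orbits have almost the same endpoints. They respond almost independently to an exponentially small change of the noise. By switching to a suitable one, we cancel an error in the neutral directions faster than those directions can amplify it (Lemma 3.4).

Several tools are borrowed. The Fourier estimate in Lemma 3.4 follows the transversality method for projections of measures [24]. We use a partition due to Mañé [20], the proof of Hörmander's theorem in [11], and control arguments of the kind developed by Agrachev and Sarychev [1]. The use of the two-point motion for stable $A$ follows Baxendale [3]. The final successive approximation is in the spirit of Ornstein's proof of Sinai's factor theorem.

## 2 Preliminaries: the flow, its invariant measures and the IHSIE

Rescale time so that $\tau=1$, and put $\theta=\theta_1$. We identify $\omega$ with the i.i.d. sequence of paths $\omega_n=(W_{n+t}-W_n)_{0\le t\le1}$. Write $x^\pm=P^\pm x$. Fix $\vartheta\in(0,1)$ and a norm $\|x\|=\max(\|x^+\|,\|x^-\|)$ with $\|e^Ax^-\|\le\vartheta\|x^-\|$ and $\|e^{-A}x^+\|\le\vartheta\|x^+\|$.

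We solve (1.1) as a rough differential equation, and write $f_w$ for the time-one map driven by a path $w$ on $[0,1]$. It is a smooth diffeomorphism. It is defined whenever the dyadic approximations of $w$ converge as rough paths. This set of paths has full measure and is stable under addition of smooth paths.

The process $e^{-At}u$ solves an equation whose coefficients are bounded with all derivatives on $[0,1]\times\mathbb R^d$. The standard estimates, continuity and support theorems [12, Chapters 10, 11, 13] therefore give the following facts. In them $\varphi_1,\dots,\varphi_n$ are any smooth paths, and $\eta\cdot\varphi=\sum_j\eta^j\varphi_j$.

* **(F1)** $a(w):=2+\sup_{x,\,0\le t\le1}\|u(t,0,w)x-e^{At}x\|$ has all moments.
* **(F2)** The derivatives of order one and two of $(\eta,x)\mapsto f_{w+\eta\cdot\varphi}(x)$ on $\{|\eta|\le1\}\times\mathbb R^d$, and $(Df_w)^{-1}$, are bounded by some $N(w)\ge2$ with $\log N$ integrable.
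* **(F3)** With positive probability, this map is as close as we wish to $(\eta,x)\mapsto f_{\eta\cdot\varphi}(x)$ in $C^1$ on a given compact set.

For the integrability in (F2), split $[0,1]$ into intervals on which the rough path has size at most one. Their number is integrable.

Reversing time gives an equation of the same type with $-A$ in place of $A$, and preserves (H). We assume (H) until the end of Section 4. It is used only through the next lemma, which is proved in the Appendix.

**Lemma 2.1.**

(i) *Almost surely, for all $x\ne y$, the derivative of $\varphi\mapsto(f_{w+\varphi}(x),f_{w+\varphi}(y))$ at $0$ maps the smooth paths onto $\mathbb R^{2d}$.*

(ii) *Let $d\ge2$. Let $S_i$ be finitely many disjoint compact convex sets, and $\Gamma_i$ orientation preserving affine bijections with disjoint images $\Gamma_iS_i$. With positive probability, $f_w$ is as close as we wish to $\Gamma_i$ in $C^1(S_i)$ for all $i$.*

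(iii) *Let $d\ge2$. Let $\mathcal Z$ be a compact set of $k$-tuples of distinct points, and let $C\subset\mathbb R^{kd}$ have positive Lebesgue measure. Then $\inf_{z\in\mathcal Z}\mathbb P(f_w(z)\in C)>0$, where $f_w$ acts on each point of the tuple.*

For $p=(\omega,x)$ put $\Theta p=(\theta\omega,f_{\omega_0}x)$, and write $\Theta^np=(\theta^n\omega,x_n)$ and $x_n=f^n_\omega x$. With $H_n=f_{\omega_n}-e^A$, a sequence $(x_n)$ is an orbit exactly when

$$x^-_{n+1}=e^Ax_n^-+H_n(x_n)^-,\qquad x_n^+=e^{-A}\big(x^+_{n+1}-H_n(x_n)^+\big). \tag{2.1}$$

Put $R_n^-=\sum_{j\ge1}\vartheta^{j-1}a(\omega_{n-j})$ and $R_n^+=\sum_{j\ge0}\vartheta^ja(\omega_{n+j})$. The right-hand sides of (2.1) define a continuous self-map of

$$\prod_{n\in\mathbb Z}\{\|x_n^+\|\le R_n^+,\ \|x_n^-\|\le R_n^-\}. \tag{2.2}$$

By Tychonoff's fixed point theorem, the compact invariant set $\mathcal K(\omega)$ of points whose orbit lies in (2.2) is nonempty. Iterating (2.1) shows that $\mathcal K(\omega)$ contains every point whose orbit is bounded along a subsequence in each direction of time.

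Let $\mathcal M$ be the set of $\Theta$-invariant probabilities $\nu=\nu_\omega(dx)\mathbb P(d\omega)$. We give it the narrow topology, generated by the integrals of measurable functions $\Psi(\omega,x)\in[0,1]$ which are $1$-Lipschitz in $x$. By Poincaré recurrence, each $\nu_\omega$ is carried by $\mathcal K(\omega)$. Hence $\mathcal M$ is compact and metrisable [5]. We write $h(\nu)$ for the entropy of $(\Theta,\nu)$ conditional on $\omega$. It can be computed from finite partitions of $\mathbb R^d$.

**Lemma 2.2.** *If $\delta_{Y(\omega)}(dx)\mathbb P(d\omega)\in\mathcal M$, then $Y(t,\omega):=u(t,0,\omega)Y(\omega)$ is a random periodic solution, and every random periodic solution arises in this way. Moreover, $\sup_{0\le t\le1}|Y(t)|$ has all moments, and $Y$ solves (1.2), with almost surely convergent improper integrals.*

*Proof.* Invariance means that $f_{\omega_0}Y(\omega)=Y(\theta\omega)$, which gives the first claim. The moment bound follows from $Y(\omega)\in\mathcal K(\omega)$ and (F1). It implies $|Y(s)|=o(|s|)$ almost surely. Now apply $P^-$ and $P^+$ to
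$$Y(t)=e^{A(t-s)}Y(s)+\int_s^te^{A(t-s')}dZ_{s'},$$
and let $s\to-\infty$ and $s\to+\infty$ respectively. ∎

The integrals here are rough integrals. They agree with the anticipating Stratonovich integrals [4].

We shall produce entropy by letting the orbit record a sequence $\sigma\in\{0,1\}^{\mathbb Z}$ of fair coins, independent of $\omega$.

**Lemma 2.3.** *Let $S_0,S_1$ be disjoint compact sets and let $\mathbb P(\Omega_1)>0$. Let $\mathcal K(\omega,\sigma)$ be a nonempty compact random set, invariant over the joint shift, with $\mathcal K(\omega,\sigma)\subset S_{\sigma_0}$ for $\omega\in\Omega_1$. Then it carries an ergodic invariant measure whose projection $\nu\in\mathcal M$ is ergodic and has $h(\nu)>0$.*

*Proof.* The invariant measures on this set with the given law of $(\omega,\sigma)$ form a nonempty compact convex set [2, §1.6]. Its extreme points are ergodic, because the base is ergodic. Given $\omega$, the orbit reveals $\sigma_n$ whenever $\theta^n\omega\in\Omega_1$. So $h(\nu)\ge\mathbb P(\Omega_1)\log2$. ∎

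## 3 Zero exponents: the correction of errors and shadowing

Throughout this section $\nu\in\mathcal M$ is ergodic, $h(\nu)>0$, and $\alpha\in(0,1/2)$ is fixed.

For a partition $\mathcal P$ of finite entropy, let $\mathcal P_m(p)$ be the atom of $\bigvee_{0\le i<m}\Theta^{-i}\mathcal P$ containing $p$. We regard it as a word of length $m$, the *$\mathcal P$-name* of $p$. The conditional Shannon–McMillan–Breiman theorem [6, Appendix B] says that $-m^{-1}\log\nu_\omega(\mathcal P_m(p))$ converges almost surely to the conditional entropy $h(\mathcal P)$.

**Constants.** Choose a finite partition $\mathcal P$ of $\mathbb R^d$ with $\nu$-null boundary and $h(\mathcal P)=3h_0>0$. Choose $\beta>0$ so that a Hamming ball of radius $3\beta m$ contains at most $e^{h_0m}$ names. Choose $\delta>0$ with $\nu\{\operatorname{dist}(x,\partial\mathcal P)\le\delta\}<\beta$.

Let $(\varphi_j)$ be a smooth orthonormal basis of the Cameron–Martin space of $[0,1]$. By Lemma 2.1(i) and compactness, there are $n_*$, $R_*$, $c_0>0$ and an event $\Omega_0$ with $\mathbb P(\Omega_0)>1-\beta$, on which $\mathcal K(\omega)\subset\{|x|\le R_*\}$ and

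$$|\partial f_{\omega_0}(x)^*\xi-\partial f_{\omega_0}(y)^*\xi'|\ge c_0|\xi|\qquad(|x|,|y|\le R_*,\ |x-y|\ge\delta,\ \xi,\xi'\in\mathbb R^d). \tag{3.1}$$

Here $\partial f_w$ is the derivative in the directions $\varphi_1,\dots,\varphi_{n_*}$. From now on $\eta\cdot\varphi$ and $N$ refer to these directions.

Let $\lambda\in(0,1)$ be smaller than the modulus of every non-zero Lyapunov exponent of $\nu$. For $\varepsilon>0$ and an integer $m$, put

$$\gamma=\min\{\lambda/2,\ h_0/(700d^2)\},\qquad r=e^{-\gamma m},\qquad\kappa=e^{\varepsilon m}.$$

We write $O^*(r^a)$ for a quantity bounded by $\kappa^Cr^a$ for large $m$, where $C$ depends only on $d$. Only finitely many such $C$ occur. We fix $\varepsilon\le\gamma\alpha/2000$ so small that $\kappa^C\le r^{-0.001}$ for all of them.

**Charts.** Let $d_u,d_c,d_s$ be the numbers of positive, zero and negative exponents. Write $v=(v^u,v^c,v^s)=(v^u,v^{cs})$, and give $v$ the maximum of the three Euclidean norms.

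By (F1), (F2) and the Oseledets–Pesin reduction [2, §4.3], there are measurable $C(p)\in GL_d(\mathbb R)$ and $\ell(p)\ge1$ with the following properties. The ratio $\ell(\Theta p)/\ell(p)$ lies in $[e^{-\varepsilon},e^\varepsilon]$. The number $\ell(p)$ bounds $\|C(p)^{\pm1}\|$, $|x|$ and $N(\omega_0)$. It also bounds the first two derivatives of

$$\Phi_p(v,\eta)=C(\Theta p)^{-1}\big(f_{\omega_0+\eta\cdot\varphi}(x+C(p)v)-x_1\big),\qquad|\eta|\le1.$$

Finally, $D(p):=\partial_v\Phi_p(0,0)$ is block diagonal, with

$$\|(D^u)^{-1}\|\le e^{-\lambda},\qquad\|(D^c)^{\pm1}\|\le e^{\varepsilon},\qquad\|D^s\|\le e^{-\lambda}. \tag{3.2}$$

A *graph of radius $\rho$ and slope $S$* is a set $\{(b,\psi(b)):b\in\mathbb R^{d_u},|b|\le\rho\}$ with $\operatorname{Lip}\psi\le S$. Its *offset* is $|\psi(0)|$. A graph *at $p$* is the image of a graph under $v\mapsto x+C(p)v$. The next two lemmas are the usual graph transform.

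**Lemma 3.1.** *Let $D$ satisfy (3.2). Let $E$ be $\iota$-Lipschitz on a graph of radius $\rho$ and slope $S$, where $\iota(1+S)\le\varepsilon$ and $|E(0,\psi(0))|\le\varepsilon\rho$. Then the image under $D+E$ is the graph of an $(e^{-\lambda/2}S+\iota)$-Lipschitz function whose domain contains $\{|b|\le e^{\lambda/2}\rho\}$.*

*Proof.* For $|b'|\le e^{\lambda/2}\rho$, the map $b\mapsto(D^u)^{-1}(b'-E^u(b,\psi(b)))$ is a contraction of $\{|b|\le\rho\}$ into itself. The new Lipschitz constant is at most $(e^\varepsilon S+\iota(1+S))/(e^\lambda-\varepsilon)$. ∎

**Lemma 3.2.** *Consider a graph at $p$ of radius $\rho$, slope $S$ and offset $o\le\rho$. Suppose that $(2+S)^2\varrho\le\varepsilon$ and $\max(\rho,e^{3\varepsilon n}o)\le\varrho/\ell(p)$. Then a part of it stays within $(2+S)\varrho$ of $x_i$ for $0\le i\le n$, and is mapped by $f^n_\omega$ onto a graph at $\Theta^np$ with*
$$\text{radius }\min\{e^{\lambda n/2}\rho,\ \varrho/\ell(\Theta^np)\},\qquad\text{slope }e^{-\lambda n/2}S+\frac{(2+S)\varrho}{1-e^{-\lambda/2}},\qquad\text{offset}\le e^{2\varepsilon n}o.$$

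*Proof.* Use induction. At step $i$, the offset is at most the radius and the slope is at most $S+1$. So the graph lies in $\{|v|\le(2+S)\varrho/\ell(\Theta^ip)\}$, where Lemma 3.1 applies with $\iota=(2+S)\varrho$. Following the point $(0,\psi(0))$ shows that the offset grows by a factor at most $e^\varepsilon+\iota(2+S)\le e^{2\varepsilon}$. ∎

**Regular points.** We need two more partitions. Choose $\ell_0$ so that $Z=\{\ell\le\ell_0\}$ has positive measure. For $p\in Z$ with return time $n(p)$, let
$$j(p)=\Big\lceil\sum_{0\le i<n(p)}\log\big(3N(\omega_i)\big)\Big\rceil.$$
This is integrable by Kac's formula. Following [20], subdivide each set $\{j(p)=j\}$ by a grid of cubes in $x$ of diameter $\frac12\varepsilon\ell_0^{-2}e^{-j}$. Together with the complement of $Z$, this gives a partition $\mathcal R$ of finite entropy. Put $h_1=h(\mathcal R)$.

By martingale convergence, there is a finite partition $\mathcal W$ of the values of $\omega_0$, with null boundary in the supremum norm, such that the Kolmogorov–Sinai entropies of $\mathcal R\vee\mathcal W$ and $\mathcal W$ differ by less than $h_1+\varepsilon$. Choose $\beta'>0$ so that a Hamming ball of radius $\beta'm$ contains at most $\kappa$ $\mathcal W$-names. Choose $\delta'>0$ with $\mathbb P\{\operatorname{dist}(\omega_0,\partial\mathcal W)\le\delta'\}<\beta'$.

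Call $p$ *$m$-regular* if $x\in\mathcal K(\omega)$ and the following hold, with times ranging over $[0,m)$.

* **(R1)** $\ell(p)\le\kappa$. Also $\prod_{i\in I}N(\omega_i)\le\kappa$ for each interval $I$ containing no visit to $Z$ after its first point.
* **(R2)** $\nu_\omega(\mathcal P_m(p))\le e^{-2h_0m}$. At most $\beta m$ times have $\operatorname{dist}(x_i,\partial\mathcal P)\le\delta$, and at most $\beta m$ have $\theta^i\omega\notin\Omega_0$.
* **(R3)** $\nu_\omega(\mathcal R_m(p))\le\kappa e^{-h_1m}$ and $\nu(\mathcal R_m(p)\mid\mathcal W_m(p))\ge\kappa^{-1}e^{-h_1m}$. At most $\beta'm$ times have $\operatorname{dist}(\omega_i,\partial\mathcal W)\le\delta'$.

By the ergodic and Shannon–McMillan–Breiman theorems, almost every $p$ is $m$-regular for all large $m$. We first record a case of Ruelle's inequality.

**Lemma 3.3.** $d_u\ge1$ *and* $d_s\ge1$.

*Proof.* Suppose $d_u=0$. In the charts, two $m$-regular points over the same $\omega$ at distance at most $\kappa^{-6}$ stay $\kappa^{-1}$-close for $m$ steps. Their $\mathcal P$-names then differ in at most $\beta m$ places. By (R1) and (R2), the regular points have $\nu_\omega$-measure $O(\kappa^{7d}e^{-h_0m})\to0$, a contradiction. Time reversal gives $d_s\ge1$. ∎

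For an $m$-regular $p$, let $D^c_{i,m}(p)=D^c(\Theta^{m-1}p)\cdots D^c(\Theta^ip)$. The linear response of the neutral coordinate to a change $\eta=(\eta_0,\dots,\eta_{m-1})\in\mathbb R^{n_*m}$ of the noise is

$$L_p\eta=\sum_{0\le i<m}D^c_{i+1,m}(p)\,\big[C(\Theta^{i+1}p)^{-1}\partial f_{\omega_i}(x_i)\eta_i\big]^c.$$

The *label* of $p$ is the cell containing $(x_0,x_m,C(p),C(\Theta^mp),D^c_{0,m}(p))$ in a fixed grid of cubes of diameter $r^2$. These data are at most $5d^2$ numbers of size $O^*(1)$. So there are at most $r^{-J}$ labels, where $J=11d^2$.

The next lemma is the heart of the proof.

**Lemma 3.4.** *There is an almost surely finite measurable $m_*(p)$ such that, for $m\ge m_*(p)$, the point $p$ is $m$-regular and has the following property. For every $y\in\mathbb R^{d_c}$ with $|y|\le r^{1.45}$, there are an $m$-regular point $\tilde p=(\tilde\omega,\tilde x)$ with the same label as $p$, and $\eta$ with $|\eta|\le2\kappa r$, such that*
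$$\omega_i=\tilde\omega_i+\eta_i\cdot\varphi\quad(0\le i<m),\qquad|L_{\tilde p}\eta-y|\le2r^{1.8}.$$

*Proof.* If $d_c=0$, take $\tilde p=p$. Otherwise fix a large $m$. Let $g\in\mathbb R^{n_*m}$ be the standard Gaussian vector of coordinates of $\omega_0,\dots,\omega_{m-1}$ along $\varphi_1,\dots,\varphi_{n_*}$. Enlarge the space by a standard Gaussian vector $g'$ independent of $p$, and set
$$\zeta=rg+\sqrt{1-r^2}\,g',\qquad\mathcal G=\sigma(\omega_i-r\zeta_i\cdot\varphi:\ 0\le i<m).$$
Then $\zeta$ is standard Gaussian and independent of $\mathcal G$. The law of $x$ given $(\omega,\zeta)$ is still $\nu_\omega$.

Let $\Pi$ be the conditional law of $(p,\zeta)$ given $\mathcal G$, restricted to the event $\mathcal E=\{p\text{ is }m\text{-regular},\ |\zeta|\le\kappa\}$. It has mass at most one. A sample $(\tilde p,\tilde\zeta)$ from $\Pi$ satisfies $\omega_i=\tilde\omega_i+r(\zeta_i-\tilde\zeta_i)\cdot\varphi$. For each label $Q$, let $\Pi_Q$ be the part of $\Pi$ with that label. Let $\mu_Q$ be its image under
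$$(\tilde p,\tilde\zeta)\mapsto L_{\tilde p}(\zeta-\tilde\zeta)\in\mathbb R^{d_c}.$$
We show that $\mu_Q$ has almost no high frequencies and has some mass near $0$. It then cannot have a hole near $0$.

***Step 1***: *For every $Q$ and every $|\xi|\ge r^{-0.01}$,*
$$\mathbb E|\hat\mu_Q(\xi)|^2\le2e^{-h_0m}. \tag{3.3}$$

Since $\zeta$ is independent of $\mathcal G$,
$$\mathbb E\big[|\hat\mu_Q(\xi)|^2\mid\mathcal G\big]\le\iint\exp\big(-\tfrac12|(L_{p'}-L_{p''})^*\xi|^2\big)\,d\Pi\,d\Pi .$$
By (R2), each $\mathcal P$-name has $\Pi$-mass at most $e^{-2h_0m}$. So, outside a set of pairs of mass $e^{-h_0m}$, the names of $p'$ and $p''$ differ in more than $3\beta m$ places. For such a pair, (R2) gives a time $i$ with $\theta^i\omega',\theta^i\omega''\in\Omega_0$ and $|x'_i-x''_i|\ge\delta$.

The $i$-th block of $(L_{p'}-L_{p''})^*\xi$ is
$$\partial f_{\omega'_i}(x'_i)^*\xi'-\partial f_{\omega''_i}(x''_i)^*\xi'',$$
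where $|\xi'|$ and $|\xi''|$ lie between $\kappa^{-4}|\xi|$ and $\kappa^4|\xi|$. Replacing $\omega''_i$ by $\omega'_i$ changes this block by $O^*(r)|\xi|$. By (3.1), its norm is therefore at least $r^{0.005}|\xi|$. The integrand is then at most $\exp(-r^{-0.01}/2)\le e^{-h_0m}$, which proves (3.3).

***Step 2***: *On $\mathcal E$, outside an event of probability $2r$, the label $Q$ of $p$ satisfies*
$$\mu_Q\{|y|\le r^{0.9}\}\ge r^{25d^2}. \tag{3.4}$$

Call the pair formed by the label and the $\mathcal R$-name a *symbol*. The noises of two samples from $\Pi$ differ by $O^*(r)<\delta'$ at each time in $[0,m)$. By (R3), $\Pi$ charges at most $\kappa$ $\mathcal W$-names, and each of these is compatible with at most $\kappa e^{h_1m}$ $\mathcal R$-names. So $\Pi$ charges at most $r^{-J}\kappa^2e^{h_1m}$ symbols.

Call a symbol *heavy* if its $\Pi$-mass is at least $r^{J+1}\kappa^{-2}e^{-h_1m}$. The other symbols have total mass at most $r$. Next, given $(\omega,\zeta)$, discard each label whose regular points with a heavy symbol have $\nu_\omega$-measure below $r^{J+1}$. This loses probability at most $r$ again.

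If $Q$ is not discarded, then by (R3) at least $r^{J+1}\kappa^{-1}e^{h_1m}$ heavy symbols with label $Q$ are realised by regular points over the actual noise $\omega$. Their total $\Pi$-mass is at least $r^{2J+2}\kappa^{-3}\ge r^{25d^2}$.

It remains to show that these symbols contribute to (3.4). Let $(\tilde p,\tilde\zeta)$ have the same symbol as a regular point $(\omega,x')$. Put
$$\eta=r(\zeta-\tilde\zeta),\qquad v_i=C(\Theta^i\tilde p)^{-1}(x'_i-\tilde x_i),$$
so that $v_{i+1}=\Phi_{\Theta^i\tilde p}(v_i,\eta_i)$. Equality of labels gives $v_0,v_m=O^*(r^2)$.

If the last visit of $\tilde p$ to $Z$ in $[0,i]$ is at time $i-k$, where $i<m$, then equality of $\mathcal R$-names and (R1) give
$$|x'_i-\tilde x_i|\le\tfrac12\varepsilon\ell_0^{-2}3^{-k}+O^*(r),\qquad\ell(\Theta^i\tilde p)\le\ell_0e^{\varepsilon k}.$$
Before the first visit, $|x'_i-\tilde x_i|=O^*(r)$. In both cases $\ell(\Theta^i\tilde p)|v_i|\le\varepsilon$. Hence
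$$|v_{i+1}-D(\Theta^i\tilde p)v_i|\le\varepsilon(|v_i|+\phi),\qquad\phi=O^*(r).$$

If $|v_i^u|\ge\max(|v_i^{cs}|,\phi)$ at some time, then by (3.2) this inequality persists and $|v_i|$ increases, so $|v_i|\le|v_m|$. Until that happens, $\max(|v_i^{cs}|,\phi)$ grows by a factor at most $e^{3\varepsilon}$ per step. Thus $v_i=O^*(r)$ for all $i$. Taylor's formula now gives
$$v_m^c=D^c_{0,m}(\tilde p)v_0^c+L_{\tilde p}\eta+O^*(r^2).$$
So $L_{\tilde p}(\zeta-\tilde\zeta)=O^*(r)$, and (3.4) follows.

***Step 3***: *There are no holes.*

Put $\rho=r^{0.8}$ and $j=300d^2$. Let $\chi\ge0$ be smooth, supported in the unit ball and equal to $1$ on the ball of radius $1/2$. Let $U=\mu_Q*\chi(\cdot/\rho)$, and split it as $U_0+U_1$, where $U_0$ collects the frequencies $|\xi|\le r^{-0.01}$.

The $L^1$ norm of the Fourier transform of $\chi(\cdot/\rho)$ does not depend on $\rho$. Therefore, using (3.3) for the second bound,
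$$\sup|\nabla^jU_0|\le Cr^{-0.01j},\qquad\mathbb E\sup|U_1|\le Ce^{-h_0m/2}.$$
So $\sup|U_1|\le r^j$ for all labels at once, outside an event of probability $Ce^{-h_0m/2}r^{-311d^2}$. By the choice of $\gamma$, this is summable in $m$.

Suppose that this bound and (3.4) hold, and let $|y'|\le r^{0.45}$. Let $T$ be the Taylor polynomial of $U_0$ at $y'$ of degree $j-1$. Then $|U-T|\le Cr^{0.44j}$ on the closed ball $B(y',r^{0.45})$, which contains $0$.

If $\mu_Q(B(y',2\rho))=0$, then $U$ vanishes on $B(y',\rho)$, so $|T|\le Cr^{0.44j}$ there. By equivalence of norms on polynomials of bounded degree,
$$|T(0)|\le C(r^{0.45}/\rho)^jr^{0.44j}=Cr^{27d^2}.$$
Hence $U(0)\le Cr^{27d^2}$, contradicting (3.4). So $\mu_Q$ charges $B(y',2\rho)$ for every such $y'$. Taking $y'=y/r$ and $\eta=r(\zeta-\tilde\zeta)$ gives the required property.

The events we have discarded, including $\{|\zeta|>\kappa\}$, have summable probabilities. The property depends on $p$ alone, so it holds whenever the retained event has positive conditional probability given $p$. The Borel–Cantelli lemma gives $m_*$. ∎

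An *$r$-disc* at $p$ is a graph at $p$ of radius $r^{0.95}$ and slope $r^{0.9}$, with $|\psi^s(0)|\le r^{0.95}$ and $|\psi^c(0)|\le r^{1.5}$. Lemma 3.4 lets us gain precision as time passes.

**Lemma 3.5.** *Let $m\ge m_*(p)$ be large, and let $r^{1.02}\le r'\le r$. The image under $f^m_\omega$ of any $r$-disc at $p$ contains an $r'$-disc at $\Theta^mp$.*

*Proof.* Apply Lemma 3.4 with $y=-D^c_{0,m}(p)\psi^c(0)$. At times $0$ and $m$, the change from the chart of $p$ to that of $\tilde p$ is an affine map whose coefficients differ from those of the identity by $O^*(r^2)$. So the disc contains a graph at $\tilde p$ of radius $r^{0.95}/2$ and slope $2r^{0.9}$, on which
$$|v_0|\le2r^{0.95},\qquad v_0^c=\psi^c(0)+O^*(r^{1.85}).$$

In the charts along the orbit of $\tilde p$, the true map $f_{\omega_i}$ is $\Phi_{\Theta^i\tilde p}(\cdot,\eta_i)=D(\Theta^i\tilde p)+E_i$. On $\{|v|\le r^{0.94}\}$,
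$$E_i(v)=\partial_\eta\Phi_{\Theta^i\tilde p}(0,0)\eta_i+O^*(r^{1.88})=O^*(r),\qquad\operatorname{Lip}E_i=O^*(r^{0.94}).$$
Apply Lemma 3.1 $m$ times, cutting the radius back to $2r^{0.95}$ whenever it exceeds that value. Summing the errors $E_i$ by means of (3.2) gives $v_i^{cs}=O^*(r^{0.95})$. By induction, the graphs therefore remain in $\{|v|\le r^{0.94}\}$.

Since $e^{-\lambda m/2}\le r$, the last graph has radius $2r^{0.95}$ and slope $O^*(r^{0.94})$. On it,
$$v^s_m=O^*(r),\qquad v_m^c=D^c_{0,m}(p)\psi^c(0)+L_{\tilde p}\eta+O^*(r^{1.85})=O^*(r^{1.8}).$$
Returning to the chart at $\Theta^mp$ proves the claim. ∎

We now pass to sets of fixed size. By Fubini's theorem on the orthogonal group, there is an orthogonal splitting $\mathbb R^d=\mathbb R^{d_u}\times\mathbb R^{d-d_u}$ such that, for almost every $p$, the first factor is transverse to $C(p)\{v^u=0\}$ and the second is transverse to $C(p)\{v^{cs}=0\}$. Let $\pi$ be the projection onto the first factor. In these coordinates:

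* A *$K$-plaque* is a subset of $[-K,K]^d$ which is the graph of a $K$-Lipschitz map over a closed ball of radius $1/K$ in $\mathbb R^{d_u}$.
* A set is *$K$-full* if, for every $y\in[-K,K]^{d-d_u}$, it contains the graph of a $K^{-1}$-Lipschitz map over $[-K-1,K+1]^{d_u}$ with values within $1/K$ of $y$.

If $K\le K'$, a $K$-plaque contains a $K'$-plaque, and a $K'$-full set is $K$-full.

**Proposition 3.6** (Shadowing). *There are $K,n_0$ and a Borel set $G$ with $\nu(G)>0.99$ such that the following holds whenever $n\ge n_0$ and $p,\Theta^np\in G$. Every $K$-full set has a subset $\Delta$ such that $f^n_\omega\Delta$ is a $K$-plaque and*
$$|f^i_\omega y-x_i|\le\alpha\qquad(y\in\Delta,\ \alpha n\le i\le n).$$

*Proof.* Fix a set of positive measure on which $m_*$ is bounded. For typical $p$, let $t_i$ be the first visit to this set after time $1.01^i$. Put $m_i=t_{i+1}-t_i$ and $r_i=e^{-\gamma m_i}$. By the ergodic theorem, $t_i/1.01^i\to1$. Hence, for large $i$,
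$$t_i/101\le m_i\le t_i/99,\qquad r_i^{1.02}\le r_{i+1}\le r_i,$$
and Lemma 3.5 applies on $[t_i,t_{i+1}]$.

Fix one large index $i_0=i_0(p)$ and write $r=r_{i_0}$. By transversality, for $K\ge K(p)$ every $K$-full set contains a graph at $p$ of radius $r^{0.95}$ and offset at most $r^2$, with a slope $S(p)$ independent of $i_0$. Apply Lemma 3.2 with $n=t_{i_0}$ and $\varrho=r^{0.93}$. If $i_0$ is large enough, the image contains an $r$-disc at $\Theta^{t_{i_0}}p$. By Lemma 3.5, the image at time $t_i$ then contains an $r_i$-disc for every $i\ge i_0$.

Choose $K_0$ so that
$$G_0=\{p:\ \ell(p)\le K_0,\ \|(\pi C(p)|_{\mathbb R^{d_u}})^{-1}\|\le K_0\}$$
has measure greater than $0.995$. Fix $\varrho>0$, small in terms of $\varepsilon,\lambda,\alpha,K_0$. For large $n$, choose $i$ with $\alpha n/2\le t_i\le\alpha n$. Then
$$e^{-\gamma n/99}\le r_i\le e^{-\gamma\alpha n/202}.$$
Since $\varepsilon\le\gamma\alpha/2000$, Lemma 3.2 applies to the $r_i$-disc on $[t_i,n]$ once $n\ge n(p)$. The resulting orbits stay within $3\varrho\le\alpha$ of the orbit of $p$. They end on a graph of radius $\varrho/\ell(\Theta^np)$ and slope $4\varrho/(1-e^{-\lambda/2})\le1/(2K_0^2)$.

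If $\Theta^np\in G_0$, then $\pi$ is uniformly bi-Lipschitz on this graph, and its image contains a ball of radius $\varrho/(2K_0^2)$. So the graph contains a $K$-plaque, for a $K$ depending only on $K_0$ and $\varrho$. Let $G$ be a subset of $G_0$ of measure greater than $0.99$ on which the measurable thresholds $K(p)$ and $n(p)$ are bounded. ∎

## 4 Random periodic solutions and their periodic measures

We first replace $\nu$ by a nearby measure under which the state is almost a function of the noise. We keep some entropy, so that the step can be repeated.

**Proposition 4.1.** *Let $\nu\in\mathcal M$ be ergodic with $h(\nu)>0$, and let $\alpha>0$. Every neighbourhood of $\nu$ in $\mathcal M$ contains an ergodic $\nu'$ with $h(\nu')>0$ for which some random variable $Y$ satisfies*
$$\int\min(1,|x-Y(\omega)|)\,d\nu'\le3\alpha.$$

*Proof.* After decreasing $\alpha$, it suffices to achieve $|\nu'(\Psi)-\nu(\Psi)|\le5\alpha$ for finitely many test functions $\Psi$. We may assume that they depend only on $x$ and $\omega_{-k},\dots,\omega_k$. Indeed, their conditional expectations converge almost surely, locally uniformly in $x$, and all measures in $\mathcal M$ are carried by $\mathcal K(\omega)$.

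Take $K,n_0,G$ from Proposition 3.6, with $n_0\ge(2k+1)/\alpha$. Enlarging $n_0$ and shrinking $G$ slightly, we arrange that for $p\in G$ and $n\ge n_0$ the average of each $\Psi$ over $p,\dots,\Theta^np$ is within $\alpha$ of $\nu(\Psi)$.

***Step 1***: *Turning plaques into full sets.*

Choose points $(a_i,y_i)\in[-K,K]^{d_u}\times[-K,K]^{d-d_u}$, coloured $0$ or $1$, so that each colour is $1/(4K)$-dense. By Lemma 3.3, we can make all the $a_i$ distinct and all the $y_i$ distinct. For large $\Lambda$, the maps
$$\Gamma_i(a,y)=\big(\Lambda(a-a_i),\ y_i+y/\Lambda\big)\quad\text{on}\quad\big(a_i+\Lambda^{-1}[-K-2,K+2]^{d_u}\big)\times[-K,K]^{d-d_u}$$
have disjoint domains and disjoint images. Let $S_0,S_1$ be the unions of the domains of each colour.

A $K$-plaque crosses every domain for which $a_i$ is within $1/(4K)$ of the centre of its base. The map $\Gamma_i$ sends that piece to a graph over $[-K-2,K+2]^{d_u}$, near height $y_i$, with Lipschitz constant $K/\Lambda^2$. By Lemma 2.1(ii), there is therefore a set $\mathcal U$ of paths, of probability $q>0$, such that

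$$f_w(\Delta\cap S_0)\text{ and }f_w(\Delta\cap S_1)\text{ are }K\text{-full for all }w\in\mathcal U\text{ and all }K\text{-plaques }\Delta. \tag{4.1}$$

***Step 2***: *A chain of times determined by the noise.*

For $n\ge n_0$, let $E_n$ be the set of words $(\omega_0,\dots,\omega_{n-1})$ which occur for some $p\in G\cap\Theta^{-n}G$. This set is analytic. By the Jankov–von Neumann theorem, we can choose such a $p$ as a universally measurable function of the word. We call it the *model* of the word. Write
$$s\to t\quad\text{if}\quad\omega_s,\omega_t\in\mathcal U\ \text{ and }\ (\omega_{s+1},\dots,\omega_{t-1})\in E_{t-s-1}.$$

By the ergodic theorem for $\Theta$, with positive probability the set of $n$ with $(\omega_1,\dots,\omega_n)\in E_n$ has lower density greater than $0.99$. Since $\omega_{n+1}$ is independent of this word, the strong law for martingales shows that those $n$ which also satisfy $\omega_{n+1}\in\mathcal U$ have lower density greater than $0.99q$. The same argument with $\Theta^{-1}$ applies to the words $(\omega_{-n},\dots,\omega_{-1})$.

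Past, present and future are independent. So for some $N_0$, the following has positive probability: for all $N\ge N_0$,
$$\#\{0<t<N:0\to t\}\ge0.9qN,\qquad\#\{0<t<N:-t\to0\}\ge0.9qN,$$
$$\#\{0<t<N:\omega_t\in\mathcal U\}\le1.1qN.$$

Choose a subset of this event, of positive probability, whose return times are at least $N_0$. Let $s<s'$ be consecutive visits to it. Since $0.9+0.9>1.1$, there is $t$ with $s\to t\to s'$. Insert the least such $t$. We obtain a shift-equivariant set $T(\omega)\subset\mathbb Z$, unbounded in both directions, whose consecutive elements are related by $\to$.

For consecutive $s<t$ in $T(\omega)$, put $n=t-s-1$, and let $(x_i)$ be the orbit of the model of $(\omega_{s+1},\dots,\omega_{t-1})$. The rule $Y(\theta^{s+1+i}\omega)=x_i$, for $0\le i\le n$, defines a random variable $Y$.

***Step 3***: *The new measure.*

Let $\mathcal K(\omega,\sigma)$ be the set of points whose orbit $(y_i)$ satisfies, for all consecutive $s<t$ as above,
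$$y_s\in S_{\sigma_s},\qquad|y_{s+1+i}-Y(\theta^{s+1+i}\omega)|\le\alpha\quad(\alpha n\le i\le n).$$
Start with a $K$-plaque at any time in $T(\omega)$, and apply (4.1) and Proposition 3.6 alternately. The proposition applies because its conclusion involves only $n$ maps, which are the same for the model and for the actual noise. Thus any finite number of the constraints can be met. By compactness, $\mathcal K(\omega,\sigma)$ is nonempty.

Lemma 2.3, with $\Omega_1=\{0\in T(\omega)\}$, gives an ergodic $\nu'$ of positive entropy. On each block $(s,t]$, the average of $\min(1,|y_i-Y(\theta^i\omega)|)$ is at most $3\alpha$, and the average of each $\Psi$ is within $5\alpha$ of $\nu(\Psi)$. The ergodic theorem for $\nu'$ completes the proof. ∎

**Theorem 4.2.** *Assume (H). Every ergodic $\nu\in\mathcal M$ with $h(\nu)>0$ is a limit of measures $\delta_{Y(0,\omega)}(dx)\mathbb P(d\omega)$, where $Y$ is a random periodic solution of period $\tau$.*

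*Proof.* Fix a metric on $\mathcal M$ and $\epsilon_0>0$. Starting from $\nu_0=\nu$, apply Proposition 4.1 repeatedly. We obtain ergodic measures $\nu_k$ of positive entropy and random variables $Y_k$, $k\ge1$, with $\operatorname{dist}(\nu_k,\nu_{k-1})<2^{-k}\epsilon_0$ and
$$\int\min(1,|x-Y_k|)\,d\nu_k<2^{-k},\qquad\int\min(1,|x-Y_k|)\,d\nu_{k+1}<2^{-k}.$$
The second inequality can be imposed because it defines a neighbourhood of $\nu_k$.

It follows that $\mathbb E\min(1,|Y_k-Y_{k+1}|)<2^{1-k}$. So $Y_k$ converges almost surely to some $Y$, and $\nu_k\to\delta_{Y(\omega)}(dx)\mathbb P(d\omega)$. This limit lies in $\mathcal M$, within $\epsilon_0$ of $\nu$. Apply Lemma 2.2. ∎

**Theorem 4.3.** *Let $A$ be hyperbolic, let $F,B_k\in\mathcal B$, and assume (H).*

(a) *Equation (1.1) has a random periodic solution $Y$ of period $\tau$. It solves (1.2), and $\sup_{0\le t\le\tau}|Y(t)|$ has all moments.*

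(b) *Suppose that $P^+\ne0$ and $P^-\ne0$. For every $n\ge1$, there are infinitely many random periodic solutions which have period $n\tau$ but no period $j\tau$ with $0<j<n$. For none of them is $Y(0)$ independent of $(W_t)_{t\ge0}$.*

*Proof.* By Lemma 2.2, only existence is needed in (a).

***Step 1***: *The saddle case.*

Choose $z^\pm\in P^\pm\mathbb R^d$ with $\|z^\pm\|=1$, and $R'$ with $\mathbb P(R_0^-\le R',R_1^+\le R')>0$. Put $\Lambda=2(R'+1)/\vartheta$. For $i=0,1$, let
$$S_i=\{\|x^+-(-1)^iz^+\|\le(R'+1)/\Lambda,\ \|x^-\|\le R'\},$$
$$\Gamma_i(x)=\Lambda\big(x^+-(-1)^iz^+\big)+(-1)^iz^-+x^-/\Lambda.$$
Let $\Omega_1$ be the event that $R_0^-\le R'$, $R_1^+\le R'$ and $\|f_{\omega_0}-\Gamma_i\|\le1$ on $S_i$ for both $i$. The variables $R_0^-,R_1^+$ do not depend on $\omega_0$, so $\mathbb P(\Omega_1)>0$ by Lemma 2.1(ii).

Fix $\sigma\in\{0,1\}^{\mathbb Z}$. Whenever $\theta^n\omega\in\Omega_1$, extend $f_{\omega_n}-\Gamma_{\sigma_n}$ from $S_{\sigma_n}$ to a continuous map $\tilde H_n$ of norm at most $1$. At these times, replace (2.1) by
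$$x_{n+1}^-=(-1)^{\sigma_n}z^-+x_n^-/\Lambda+\tilde H_n(x_n)^-,\qquad x_n^+=(-1)^{\sigma_n}z^++\big(x_{n+1}^+-\tilde H_n(x_n)^+\big)/\Lambda.$$
Since $a\ge2$ and $1/\Lambda\le\vartheta$, the set (2.2) is still mapped into itself, so there is a fixed point. At each modified time it satisfies $x_n\in S_{\sigma_n}$. It is therefore a true orbit. Lemma 2.3 gives an ergodic measure of positive entropy, and Theorem 4.2 gives (a).

For (b), regard the equation as $n$-periodic. Use fair coins at multiples of $n$ and the colour $0$ at all other times. We get a $\Theta^n$-ergodic measure $\nu$ of positive entropy with
$$\nu(\Omega_1\times S_1)>0=(\Theta^j\nu)(\Omega_1\times S_1)\qquad(0<j<n).$$
Solutions of period $n$ whose measures are close enough to $\nu$ therefore do not have period $j$. There are infinitely many of them, because their measures have zero entropy and accumulate at $\nu$.

Finally, suppose that $Y(0)$ is independent of the future noise. Take a ball which contains it with positive probability. By Lemma 2.1(ii), with positive probability $f_{\omega_0}$ maps this ball into $\{\|x^+\|>R'\}$ while $R_1^+\le R'$. This contradicts $Y(1)\in\mathcal K(\theta\omega)$.

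***Step 2***: *The remaining cases.*

If $d=1$, each $f_w$ is increasing, and $Y(\omega)=\max\mathcal K(\omega)$ works. Let $d\ge2$. After reversing time if necessary, we may assume $P^+=0$.

The Markov chain $x_n$ is then Feller and tight, so it has a stationary law $\mu$. By martingale convergence,
$$\mu_\omega=\lim_{n\to\infty}(f_{\omega_{-1}}\circ\dots\circ f_{\omega_{-n}})\mu$$
exists, depends only on the past, and defines an element of $\mathcal M$ [2, §1.7]. If it is almost surely a Dirac mass, Lemma 2.2 applies.

Otherwise, the part of $\mathbb E[\mu_\omega\otimes\mu_\omega]$ off the diagonal is a non-zero finite stationary measure for the two-point chain on $\{x\ne y\}$. This chain is Lebesgue-irreducible by Lemma 2.1(iii), and hence positive recurrent. Up to a null set, its state space is then a countable union of sets from which every set of positive measure has a bounded mean hitting time [21, Chapter 11]. So there is a compact set $C\subset\{x\ne y\}$ of positive Lebesgue measure whose mean return time is bounded on $C$, by $T_0$ say. Choose $\delta>0$ with $|x-y|\ge3\delta$ on $C$.

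Start with an arc whose pair of endpoints lies in $C$, and move it by the flow. Whenever its endpoints $(x,y)$ lie in $C$, consider the subarc from $x$ to its first point at distance $\delta$ from $x$, and the corresponding subarc from $y$. If the next map sends the endpoints of both subarcs into $C$, replace the arc by these two. Otherwise keep it. Treat every new arc in the same way. By Lemma 2.1(iii) with $k=4$, each attempt succeeds with conditional probability at least some $c>0$.

Follow one branch of this tree, chosen by fair coins. Successive attempts are at most $T_0$ apart in conditional mean. So the expected number of splits before time $n$ is at least $c'n$, for some $c'>0$. Given $\omega$, the mean number of splits is the binary entropy of the chosen branch. It is therefore at most $\log_2N_n(\omega)$, where $N_n$ counts the branches at time $n$.

Different branches are $\delta$-separated, inside a fixed ball, at the time they split. All of them lie in the forward invariant compact random set $\{\|x\|\le R_0^-+R''\}$, for a large constant $R''$. Since $\mathbb E\log_2N_n\ge c'n$, this set has positive random topological entropy. By the variational principle [18], that entropy is the supremum of $h(\nu)$ over the ergodic $\nu\in\mathcal M$ carried by the set. Theorem 4.2 now gives (a). ∎

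By [9], each of these solutions defines a periodic measure $\delta_{Y(s,\theta_{-s}\omega)}(dx)\mathbb P(d\omega)$ of the skew product. Theorem 4.2 says that these measures approximate every ergodic periodic measure of positive entropy.

## 5 Generic noise and examples

**Proposition 5.1.** *If $M\ge2$, the tuples $(B_1,\dots,B_M)$ satisfying (H) form a dense $G_\delta$ subset of $\mathcal B^M$.*

*Proof.* Fix $t=0$, a compactly supported vector field $V$, an integer $j$ and a tolerance. The tuples whose Lie algebra approximates $V$ within that tolerance in $C^j(\{|x|\le j\})$ form an open set. By Baire's theorem, it suffices to show that this set is dense. By openness, we may treat the terms of a finite decomposition of $V$ one after another.

Adding small constants, we may assume that $B_1$ and $B_2$ have no common zero. By a partition of unity and symmetry, it suffices to treat $V$ supported in a flow box where $B_1=\partial_1$, and to perturb only $B_2$. Such a $V$ is a linear combination of fields $a^1a$, where $a$ is supported in the box and $a^1$ is its first component. This follows by polarisation from $V=a^1b+b^1a$, where $a=\chi\partial_1$, $\chi=1$ on $\operatorname{supp}V$, and $b=V-\frac12V^1\partial_1$. So let $V=a^1a$.

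Replace $B_2$ by $B_2'=B_2+N^{-l-1}\cos(Nx_1)a$. For any prescribed $l$, this is $C^l$-close to $B_2$ when $N$ is large. Put $D=[B_1,\cdot]$, and fix a large multiple $n$ of $4$. Up to terms of order $N^{l+1-n}$,
$$X:=N^{l+1-n}D^nB_2'=\operatorname{Re}(e^{iNx_1}a_N),\qquad X':=N^{-1}DX=\operatorname{Re}(ie^{iNx_1}a_N'),$$
where $a_N,a_N'\to a$ in $C^\infty$. Omitting those terms,
$$-N^{-1}[X,X']=b_N+\operatorname{Re}(e^{2iNx_1}c_N),$$
where $b_N\to a^1a$ and $c_N$ is bounded in $C^\infty$.

Apply $(1+D^2/(4N^2))^{j+1}$, which preserves the Lie algebra. The first term still tends to $a^1a$. The second becomes $O(1/N)$ in $C^j$. The omitted terms also tend to zero in $C^j$, provided $n$ is large in terms of $j$ and $l$. ∎

Thus one generic choice of noise works for every hyperbolic $A$ and every $F$ at once.

**Example 5.2.** Let $W,W'$ be independent $d$-dimensional Brownian motions and let $c\ne0$. Consider
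$$du=\big(Au+F(t,u)\big)dt+dW_t+c\,e^{-|u|^2}\circ dW'_t.$$
Brackets with the constant fields give $P(x)e^{-|x|^2}\partial_i$ for every polynomial $P$, so (H) holds. Theorem 4.3 applies however small $c$ is and however large $F$ is. If $F$ does not depend on $t$, it applies for every $\tau>0$.

**Example 5.3.** Some condition on the noise is necessary, in line with [22]. By Oliver's theorem [23], $SO(3)$ acts smoothly on the closed unit ball of some $\mathbb R^d$ with no point fixed by the whole group. Using an equivariant collar, extend the action to $\mathbb R^d$ so that it preserves $|x|$ outside the ball.

Let $\chi$ be a compactly supported smooth radial function, equal to $1$ on the ball and less than $1$ outside it. Take $A=-I$ and $F(x)=\chi(x)x$. Let $B_1,B_2,B_3$ be $\chi$ times the generators of the action.

Outside the ball, $|u|$ strictly decreases. So a random periodic solution would lie in the ball, where the flow is the action of a Brownian motion $g_t$ on $SO(3)$. The map $(\omega,g)\mapsto(\theta_\tau\omega,g_\tau(\omega)g)$ is ergodic for $\mathbb P\otimes\text{Haar}$, and it leaves $g^{-1}Y(0,\omega)$ invariant. This function is therefore constant, and its value is fixed by the whole group. Hence there is no random periodic solution of any period.

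We do not know whether (H) can be replaced by uniform ellipticity.

## Appendix

*Proof of Lemma 2.1.* (i) We follow [11]. Let $u_t(x)$ be the flow and $J_t(x)$ its Jacobian. The derivative of $f_w(x)$ in the direction $\varphi$ is
$$J_1(x)\sum_k\int_0^1J_t(x)^{-1}B_k(t,u_t(x))\,d\varphi^k_t.$$
If surjectivity fails at $(x,y)$, there is $(\xi,\xi')\ne0$ such that
$$Z_V(t):=\langle\xi,J_t(x)^{-1}V(t,u_t(x))\rangle+\langle\xi',J_t(y)^{-1}V(t,u_t(y))\rangle$$
vanishes identically for $V=B_1,\dots,B_M$. With $B_0=Ax+F$, the rough chain rule gives
$$dZ_V=Z_{\partial_tV+[B_0,V]}\,dt+\sum_kZ_{[B_k,V]}\,dw^k.$$

Almost every Brownian path is truly rough. For such a path, if the sum of a rough integral and a time integral vanishes identically, then both integrands vanish [11]. The exceptional set does not depend on the integrands. By induction, $Z_V\equiv0$ for all $V$ in the Lie algebra generated by the $B_k$. At $t=0$, Condition (H) and $x\ne y$ force $\xi=\xi'=0$.

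(ii) Let $\mathsf G$ be the group generated by the flows of the fields $B_k(0,\cdot)$. Write an element as $g_s=e^{s_nB_{k_n}}\circ\dots\circ e^{s_1B_{k_1}}$. Let $\varphi_i$ be a smooth path whose $k_i$-th coordinate rises from $0$ to $1$ during the $i$-th of $n$ successive subintervals of $[0,\epsilon]$, its other coordinates being zero. Let $f_0$ be the time-one map with zero noise. Rescaling time shows that

$$f_{s\cdot\varphi}(x)\to f_0\circ g_s(x)\qquad(\epsilon\to0), \tag{A.1}$$

in $C^1$ on compact sets of $(s,x)$.

By the product formulas for sums and brackets, the closure of $\mathsf G$ in $C^\infty$ contains the flows of all elements of the Lie algebra. By (H), it contains the flows of all compactly supported fields. It therefore contains the end maps of all compactly supported isotopies.

The maps $\Gamma_i$ can be reached from the inclusions of the $S_i$ through disjoint embeddings. To see this, shrink the sets, move them using the connectedness of $GL_d^+$ and of the space of configurations of distinct points, and expand them again. The map $f_0$ is also isotopic to the identity. By isotopy extension, one element of the closure of $\mathsf G$ agrees with $f_0^{-1}\circ\Gamma_i$ near each $S_i$. Now use (A.1) and (F3).

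(iii) Fix $z\in\mathcal Z$. Choose a tuple $z^*$ of distinct points, every neighbourhood of which meets $C$ in positive measure. By (H), the fields $B_k(0,\cdot)$ are bracket generating on the connected manifold of tuples of distinct points. The Chow–Rashevskii theorem then gives a family $g_s$ and a parameter $s^*$ at which $s\mapsto f_0g_s(z)$ is a submersion with value $z^*$.

By (A.1) and (F3), the map $s\mapsto f_{w+s\cdot\varphi}(z')$ is $C^1$-close to this one, for $z'$ near $z$ and $w$ in a set of positive probability. The image of Lebesgue measure on a small ball $B$ around $s^*$ then dominates a fixed multiple of Lebesgue measure on a fixed neighbourhood of $z^*$. Hence
$$\int_B\mathbb P\big(f_{w+s\cdot\varphi}(z')\in C\big)\,ds\ge c>0.$$
By the Cameron–Martin theorem and the Cauchy–Schwarz inequality, the integrand is at most a constant times $\mathbb P(f_w(z')\in C)^{1/2}$. Compactness of $\mathcal Z$ finishes the proof. ∎

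## References

[1] A. Agrachev, A. Sarychev, Control in the spaces of ensembles of points, arXiv:1907.00905; Control on the manifolds of mappings with a view to the deep learning, arXiv:2008.12702.

[2] L. Arnold, *Random Dynamical Systems*, Springer (1998).

[3] P. Baxendale, Statistical equilibrium and two-point motion for a stochastic flow of diffeomorphisms, in: *Spatial Stochastic Processes*, Birkhäuser (1991).

[4] L. Coutin, P. Friz, N. Victoir, Good rough path sequences and applications to anticipating stochastic calculus, *Ann. Probab.* 35 (2007).

[5] H. Crauel, *Random Probability Measures on Polish Spaces*, Taylor & Francis (2002).

[6] T. Downarowicz, *Entropy in Dynamical Systems*, Cambridge University Press (2011).

[7] C. Feng, Y. Liu, H. Zhao, Numerical approximation of random periodic solutions of stochastic differential equations, arXiv:1512.04488.

[8] C. Feng, Y. Wu, H. Zhao, Anticipating random periodic solutions I. SDEs with multiplicative linear noise, arXiv:1502.00567; II. SPDEs with multiplicative linear noise, arXiv:1803.00503.

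[9] C. Feng, H. Zhao, Random periodic processes, periodic measures and ergodicity, arXiv:1408.1897.

[10] C. Feng, H. Zhao, B. Zhou, Pathwise random periodic solutions of stochastic differential equations, *J. Differential Equations* 251 (2011), 119–149.

[11] P. Friz, A. Shekhar, Doob–Meyer for rough paths, arXiv:1205.2505.

[12] P. Friz, N. Victoir, *Multidimensional Stochastic Processes as Rough Paths*, Cambridge University Press (2010).

[13] M. Herman, Construction d'un difféomorphisme minimal d'entropie topologique non nulle, *Ergodic Theory Dynam. Systems* 1 (1981).

[14] W. Huang, Z. Lian, K. Lu, Ergodic theory of random Anosov systems mixing on fibers, arXiv:1612.08394.

[15] W. Huang, K. Lu, Entropy, chaos and weak horseshoe for infinite dimensional random dynamical systems, arXiv:1504.05275.

[16] W. Huang, J. Zhang, Observable full-horseshoes for Lagrangian flows advected by stochastic 2D Navier–Stokes equations, arXiv:2311.05193.

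[17] A. Katok, Lyapunov exponents, entropy and periodic orbits for diffeomorphisms, *Publ. Math. IHÉS* 51 (1980), 137–173.

[18] Y. Kifer, On the topological pressure for random bundle transformations, *Amer. Math. Soc. Transl. Ser. 2*, 202 (2001).

[19] J. Lamb, G. Tenaglia, D. Turaev, Nonuniform expansion and diffusive noise imply random horseshoes and random Young towers, arXiv:2501.11656.

[20] R. Mañé, A proof of Pesin's formula, *Ergodic Theory Dynam. Systems* 1 (1981).

[21] S. Meyn, R. Tweedie, *Markov Chains and Stochastic Stability*, Springer (1993).

[22] G. Ochs, V. Oseledets, Topological fixed point theorems do not hold for random dynamical systems, *J. Dynam. Differential Equations* 11 (1999).

[23] R. Oliver, Smooth compact Lie group actions on disks, *Math. Z.* 149 (1976).

[24] Y. Peres, W. Schlag, Smoothness of projections, Bernoulli convolutions, and the dimension of exceptions, *Duke Math. J.* 102 (2000).

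[25] K. Uda, H. Zhao, Random periodic solutions and ergodicity for stochastic differential equations, arXiv:1811.05503.

[26] H. Zhao, Z. Zheng, Random periodic solutions of random dynamical systems, *J. Differential Equations* 246 (2009), 2020–2038.
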